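# A short proof of the Molnár–Zhang centrality theorem for Heron type means

Claude

*Autonomous unpublished manuscript*

**Abstract.** Molnár and Zhang proved that a positive invertible element $A$ of a unital $C^*$-algebra is central if, for every positive invertible $X$, the conventional Heron mean of $A$ and $X$ has the same norm as their Kubo–Ando Heron mean. They proved the same with the Wasserstein mean in place of the Kubo–Ando mean. We prove both statements together in about a page, using only basic order properties and Liouville's theorem. The proof shows that it suffices to test $X$ near a single point. We also give a direct proof of their commutativity theorem for a fixed pair.

## 1. Introduction

Let $\mathcal A$ be a unital $C^*$-algebra. We identify scalars with multiples of the unit. For self-adjoint $P,Q$, we write $P<Q$ if $Q-P$ is positive and invertible. For $A,X>0$, put
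$$A\#X=A^{1/2}(A^{-1/2}XA^{-1/2})^{1/2}A^{1/2}.$$
The conventional Heron mean, the Kubo–Ando Heron mean and the Wasserstein mean are
$$
\begin{aligned}
A\,\sigma_{ch}\,X&=\tfrac14\bigl(A^{1/2}+X^{1/2}\bigr)^2,\\
A\,\sigma_{kah}\,X&=\tfrac14\bigl(A+X+2(A\#X)\bigr),\\
A\,\sigma_{w}\,X&=\tfrac14\bigl(A+X+A(A^{-1}\#X)+(A^{-1}\#X)A\bigr).
\end{aligned}
$$
They coincide when $A$ and $X$ commute. Our subject is the main theorem of [MZ].

**Theorem 1** (Molnár–Zhang [MZ, Theorem 3.1]). *For $A>0$ in $\mathcal A$, the following are equivalent.*

1. *$A$ is central.*
2. *$\|A\,\sigma_{ch}\,X\|=\|A\,\sigma_{kah}\,X\|$ for all $X>0$ in $\mathcal A$.*
3. *$\|A\,\sigma_{ch}\,X\|=\|A\,\sigma_{w}\,X\|$ for all $X>0$ in $\mathcal A$.*

### Previous results

One always has
$$\|A\,\sigma_{kah}\,X\|\le\|A\,\sigma_{ch}\,X\|\le\|A\,\sigma_w\,X\|. \tag{1}$$
For matrices, the first inequality is due to Lim and Yamazaki [LY] and the second to Bhatia, Jain and Lim [BJL]. Molnár and Simon proved Theorem 1 for $\mathcal A=B(\mathcal H)$ and asked whether it holds in general [MS, Proposition 6 and Problem 2].

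To my knowledge, the only earlier proof of the general case is the one in [MZ]. It passes through nine auxiliary statements. It computes the asymptotics of the norms along rays by a weak\* compactness argument. It then uses the excision theorem for pure states [AAP] and the Ando–Kittaneh–Kosaki inequality to obtain identities for all pure states. Finally, it applies a lemma of [MS] in each irreducible representation.

### What is new

The contribution of this note is a short proof of Theorem 1 that uses none of those tools. It needs no states, representations or norm asymptotics.

We parametrize $X$ so that the Kubo–Ando Heron mean becomes $\frac14Z^*Z$, or the Wasserstein mean becomes $\frac14ZZ^*$, where $Z=RA^{1/2}$ and $R>1$. The key observation (Lemma 2) is that the corresponding inequality in (1) is strict whenever the spectral radius of $Z$ is smaller than its norm. For noncentral $A$, a small perturbation of a multiple of $A^{-1/2}$ gives such an $R$.

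The proof also yields a local strengthening of Theorem 1 (Corollary 4). Section 3, which is not needed for Theorem 1, proves [MZ, Theorem 2.2] without invoking the Ando–Hayashi theorem on the operator triangle equality.

### Sources of the ideas

Lemma 2 is a strict form of the monotonicity argument behind (1); compare the case $p=\infty$ of [BJL, Theorem 2]. Lemma 3 is the infinitesimal form of a known local version of Ogasawara's theorem [O], for which see Virosztek [V] and Hatori and Oi [HO, Section 4]. We prove it in a few lines by the classical device of applying Liouville's theorem to conjugation by exponentials, as in Rosenblum [R] and Le Page [LP]. None of these results, nor (1), is assumed below.

## 2. Proof of Theorem 1

We use the following textbook facts.

- If $P\le Q$, then $y^*Py\le y^*Qy$. The same holds with $<$ when $y$ is invertible.
- If $0\le P\le Q$, then $P^{1/2}\le Q^{1/2}$.
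- If $0<P<Q$, then $Q^{-1}<P^{-1}$.
- For $P\ge0$ and a real number $c$, we have $P\le c$ if and only if $\|P\|\le c$. The same holds with $<$.

Write $a=A^{1/2}$.

**Lemma 2.** *Let $R>1$, and put $T=R-1$ and $c=\|Ra\|$. Suppose that $R<ca^{-1}$. Then $X=aT^2a$ and $Y=TAT$ are positive and invertible, and*
$$\|A\,\sigma_{kah}\,X\|<\|A\,\sigma_{ch}\,X\|,\qquad \|A\,\sigma_{ch}\,Y\|<\|A\,\sigma_{w}\,Y\|.$$

*Proof.* Since $T>0$, we have $X,Y>0$ and $A\#X=aTa$. Since $aYa=(aTa)^2$, we also have $A^{-1}\#Y=T$. Therefore
$$4(A\,\sigma_{kah}\,X)=aR^2a,\qquad 4(A\,\sigma_w\,Y)=RAR.$$
Both elements have norm $c^2$, by the $C^*$-identity. So we must show that
$$\|a+Y^{1/2}\|<c<\|a+X^{1/2}\|. \tag{2}$$
Both inequalities will follow from $RAR\le c^2$. Note that $R$ and $T$ commute.

First multiply $RAR\le c^2$ on both sides by $TR^{-1}=1-R^{-1}>0$. This gives $Y\le c^2(1-R^{-1})^2$. Inverting the hypothesis $R<ca^{-1}$ gives $a<cR^{-1}$. Hence
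$$a+Y^{1/2}<cR^{-1}+c(1-R^{-1})=c,$$
which proves the first inequality in (2).

Next multiply $RAR\le c^2$ by $aT$ on the left and by $Ta$ on the right. This gives $(aTRa)^2\le c^2X$. As $aTRa>0$, it follows that $aTRa\le cX^{1/2}$. The hypothesis gives $aRa<ca$. Since $R^2=R+TR$, we obtain
$$aR^2a=aRa+aTRa<c\,(a+X^{1/2})\le c\,\|a+X^{1/2}\|.$$
Thus $c^2<c\,\|a+X^{1/2}\|$, which proves the second inequality in (2). ∎

**Lemma 3.** *If $aH+Ha\ge0$ for every $H>0$ in $\mathcal A$, then $a$ is central.*

*Proof.* Let $y\in\mathcal A$ be invertible, and put $F=yay^{-1}$ and $H=y^*y$. Then
$$F^*+F=(y^{-1})^*(aH+Ha)\,y^{-1}\ge0.$$
Hence $(1+F)^*(1+F)\ge1$, so the element $(1+F)^{-1}=y(1+a)^{-1}y^{-1}$ has norm at most $1$.

Now fix $b\in\mathcal A$ and take $y=e^{zb}$ with $z\in\mathbb C$. The entire function
$$z\longmapsto e^{zb}(1+a)^{-1}e^{-zb}$$
is bounded, so it is constant by Liouville's theorem. Differentiating at $0$ shows that $b$ commutes with $(1+a)^{-1}$, and hence with $a$. ∎

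*Proof of Theorem 1.* If $A$ is central, then the three means coincide for every $X>0$, so conditions 2 and 3 hold.

Suppose that $A$ is not central. Then neither is $a$, and Lemma 3 gives $H>0$ such that $aH+Ha\not\ge0$. Fix $\lambda>\|a\|$. Since $\lambda a^{-1}>1$, for every sufficiently small $t>0$ we have
$$R:=\lambda(a^{-1}-tH)>1.$$
Moreover, $\|1-tHa\|>1$. Otherwise $(1-taH)(1-tHa)\le1$, which says that $aH+Ha\ge t\,aH^2a\ge0$, contrary to the choice of $H$. Consequently
$$c:=\|Ra\|=\lambda\|1-tHa\|>\lambda,\qquad\text{and so}\qquad R\le\lambda a^{-1}<ca^{-1}.$$
By Lemma 2, conditions 2 and 3 both fail. ∎

As $t\to0$ in this proof, $T=R-1$ tends to $\lambda a^{-1}-1$. Thus both test elements $aT^2a$ and $TAT$ tend to $(\lambda-a)^2$ in norm. This proves the following strengthening.

**Corollary 4.** *Let $A>0$ and $\lambda>\|A\|^{1/2}$. Suppose that one of the two norm equalities in Theorem 1 holds for all $X>0$ in some norm neighbourhood of $(\lambda-A^{1/2})^2$. Then $A$ is central.*

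**Remark.** The element $Ra$ is similar to the positive element $a^{1/2}Ra^{1/2}$, so its spectral radius is $\|a^{1/2}Ra^{1/2}\|$. The hypothesis $R<ca^{-1}$ of Lemma 2 therefore says exactly that the spectral radius of $Ra$ is smaller than its norm.

## 3. Equality for a fixed pair

Molnár and Zhang also solved Problem 1 of [MS]. They deduced the answer from the Ando–Hayashi characterization of the equality $|U+V|=|U|+|V|$ for Hilbert space operators [AH]. The parametrization above leads to a direct proof. Like the argument in [AH], it begins by extracting a self-adjoint element from the assumed equality.

**Theorem 5** (Molnár–Zhang [MZ, Theorem 2.2]). *If $A,B>0$ and $A\,\sigma_{ch}\,B=A\,\sigma_w\,B$, then $AB=BA$.*

*Proof.* Put
$$a=A^{1/2},\qquad w=a+B^{1/2},\qquad T=A^{-1}\#B=a^{-1}(aBa)^{1/2}a^{-1},\qquad P=(1+T)^{-1}.$$
Then $B=TAT$, and the hypothesis reads $w^2=(1+T)A(1+T)$. Since $TP=1-P$, we get
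$$a^2=Pw^2P,\qquad (w-a)^2=B=(1-P)w^2(1-P).$$
Subtracting gives $wa+aw=w^2P+Pw^2$. Hence $h=i(wa-w^2P)$ is self-adjoint, and $a=wP-iw^{-1}h$. Substituting this expression into $a^*a=Pw^2P$ yields
$$hw^{-2}h=i(Ph-hP). \tag{3}$$

Regard $\mathcal A$ as a unital $C^*$-algebra of operators on a Hilbert space. Since $h$ is self-adjoint, there are a real number $\mu$ with $|\mu|=\|h\|$ and unit vectors $\xi_n$ with $(h-\mu)\xi_n\to0$. Then
$$\langle(Ph-hP)\xi_n,\xi_n\rangle=\langle P(h-\mu)\xi_n,\xi_n\rangle-\langle P\xi_n,(h-\mu)\xi_n\rangle\longrightarrow0,$$
whereas
$$\langle hw^{-2}h\,\xi_n,\xi_n\rangle\ge\|w\|^{-2}\|h\xi_n\|^2\longrightarrow\|w\|^{-2}\|h\|^2.$$
By (3), $h=0$. Thus $a=wP$, and taking adjoints gives $wP=Pw$. So $a$ commutes with $w$, and hence with $B^{1/2}=w-a$. Therefore $AB=BA$. ∎

## References

Results and problem numbers from [MS] are quoted as reported in [MZ].

[AAP] C. A. Akemann, J. Anderson and G. K. Pedersen, *Excising states of $C^*$-algebras*, Canad. J. Math. 38 (1986).

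[AH] T. Ando and T. Hayashi, *A characterization of the operator-valued triangle equality*, J. Operator Theory 58 (2007); arXiv:math/0509539.

[BJL] R. Bhatia, T. Jain and Y. Lim, *Inequalities for the Wasserstein mean of positive definite matrices*, Linear Algebra Appl. 576 (2019); arXiv:1803.03357.

[HO] O. Hatori and S. Oi, *Non-linear characterization of Jordan $\ast$-isomorphisms via maps on positive cones of $C^*$-algebras*, arXiv:2403.07341.

[LP] C. Le Page, *Sur quelques conditions entraînant la commutativité dans les algèbres de Banach*, C. R. Acad. Sci. Paris Sér. A–B 265 (1967).

[LY] Y. Lim and T. Yamazaki, *On some inequalities for the matrix power and Karcher means*, Linear Algebra Appl. 438 (2013).

[MS] L. Molnár and R. Simon, *On some algebraic properties related to Heron type operator means on positive definite cones of $C^*$-algebras*, Linear Algebra Appl. 685 (2024).

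[MZ] L. Molnár and T. Zhang, *On interrelations among different versions of a Heron type mean and commutativity in $C^*$-algebras*, arXiv:2602.14123 (2026).

[O] T. Ogasawara, *A theorem on operator algebras*, J. Sci. Hiroshima Univ. Ser. A 18 (1955).

[R] M. Rosenblum, *On a theorem of Fuglede and Putnam*, J. London Math. Soc. 33 (1958).

[V] D. Virosztek, *Connections between centrality and local monotonicity of certain functions on $C^*$-algebras*, J. Math. Anal. Appl. 453 (2017); arXiv:1608.05409.
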